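\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
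\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}

\title[Ulrich bundles for covers of curves]{Ulrich bundles, direct images and the ramification of covers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to an absolute constant, how positive the Tschirnhausen bundle of a cover of curves must be to guarantee a vector bundle with trivial direct image. For a cover of degree $d$ of a curve of genus $g \geq 1$, such a relatively Ulrich bundle exists, in rank $2$, as soon as the minimal slope of the Tschirnhausen bundle is at least $14gd$. For all $g$ and $d$ we give a cover of minimal slope at least $gd/2-1$ that has none, in any rank. No assumption is made on the monodromy group, whereas the known existence criteria concern abelian covers. More generally, once the minimal slope is at least $34gd$, every semistable bundle of rank $rd$ with $r \geq 2$ is a direct image.
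\end{abstract}

\maketitle

\section{Introduction}

\subsection{} \label{ssec:setup}
This article is about vector bundles whose direct image under a given cover of curves is trivial. We work over $\CC$, and curves are smooth, projective and connected. Let
\[ \varphi : C \to Y \]
be a cover of degree $d \geq 2$. We write $g$ for the genus of the base $Y$ and $R$ for the degree of the ramification divisor. A non-zero vector bundle $V$ on $C$ is called ``$\varphi$-Ulrich'', or ``relatively Ulrich'', if $\varphi_* V$ is trivial. Such bundles correspond to the finite-dimensional representations of the Clifford algebra that Krashen and Lieblich attach to $\varphi$~\cite{KL}.

If $Y = \PP^1$ then these are Ulrich bundles in the usual sense, and there always exists one of rank $1$~\cite{ES}. If $g \geq 1$ there may be none. Biswas and Pine~\cite[Question\,1.1]{BP} ask under which conditions a finite morphism of projective varieties carries a sheaf with trivial direct image. We study this question for curves, and assume $g \geq 1$ from now on.

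Recall that the ``Tschirnhausen bundle'' $T$ of $\varphi$ is defined by
\[ \varphi_* \OO_C \cong \OO_Y \oplus T^\vee. \]
It has rank $d-1$ and degree $R/2$. We denote by $e(\varphi)$ the least slope of a non-zero quotient bundle of $T$. Over $\PP^1$ this would be the smallest scrollar invariant.

\subsection{} \label{ssec:earlier}
It is known that some ramification is necessary. \'Etale covers have no $\varphi$-Ulrich bundle~\cite[\S2]{BP}. Kulkarni, Mustopa and Shipman~\cite[\S4.2]{KMS} used Clifford-type theorems to support the principle that a morphism with an Ulrich sheaf must be sufficiently ramified.

In the converse direction, double covers were treated by Mohan Kumar, Narayanan and Parameswaran~\cite{MNP}, and cyclic covers by Parameswaran and Pine~\cite{PP}. The most general result that we know of is due to Biswas and Pine~\cite{BP}, who give a complete answer for what they call admissible abelian covers. For the cyclic cover defined by a section $b \in H^0(Y,M^d)$, their criterion is that $b$ should lie in the image of $H^0(Y,M)^{\otimes d}$. Here $e(\varphi) = \deg M$, so by Castelnuovo's theorem on normal generation it suffices that $e(\varphi) \geq 2g+1$, whatever the degree $d$. These results make use of explicit equations for $C$ over $Y$. For an arbitrary cover no such equations are at hand.

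\subsection{Contributions.} \label{ssec:contributions}
Our main result is a converse to the above principle that is valid for all covers.

\begin{theorem} \label{thm:ulrich}
Let $\varphi : C \to Y$ be a cover of degree $d \geq 2$ of a curve of genus $g \geq 1$. If $e(\varphi) \geq 14gd$, then $C$ carries a $\varphi$-Ulrich bundle of rank $2$.
\end{theorem}

The cyclic case might suggest that the factor $d$ is superfluous. It is not, and the bound has the right order of magnitude in $g$ and $d$ simultaneously:

\begin{theorem} \label{thm:sharp}
For all $g \geq 1$ and $d \geq 2$ there is a cover $\varphi$ of degree $d$ of a curve of genus $g$ such that $e(\varphi) \geq gd/2 - 1$ and such that there is no $\varphi$-Ulrich bundle of any rank.
\end{theorem}

\subsection{} \label{ssec:ebar}
The proof of Theorem~\ref{thm:ulrich} uses little about the trivial bundle besides its semistability. At the cost of a larger constant we obtain:

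\begin{theorem} \label{thm:semistable}
Let $\varphi : C \to Y$ be a cover of degree $d \geq 2$ of a curve of genus $g \geq 1$, and let $r \geq 2$. If $e(\varphi) \geq 34gd$, then every semistable bundle of rank $rd$ on $Y$ is the direct image of a bundle of rank $r$ on $C$.
\end{theorem}

\noindent This can be compared with the theorem of Beauville, Narasimhan and Ramanan~\cite{BNR}, by which a \emph{general} bundle on $Y$ is the direct image of a line bundle under a \emph{suitably chosen} cover.

The hypotheses can be replaced by weaker ones that involve only the branching. Let $G \subseteq S_d$ be the monodromy group of $\varphi$, and for $y \in Y$ let $I_y \subseteq G$ be an inertia group at $y$. The conductor of a representation $\rho$ of $G$ is
\[ \cond \rho = \sum_{y \in Y} \left( \dim \rho - \dim \rho^{I_y} \right). \]

\begin{definition}
We denote by $\bar e(\varphi)$ the minimum of $\cond \rho / (2 \dim \rho)$, where $\rho$ runs over the non-trivial irreducible constituents of the permutation representation $\CC^d$.
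\end{definition}

\noindent We will see in Lemma~\ref{lem:volume} that $\bar e(\varphi) \geq e(\varphi)$, and \emph{we prove Theorems~\ref{thm:ulrich} and~\ref{thm:semistable} with $\bar e(\varphi)$ in place of $e(\varphi)$.} This has the following consequence.

\begin{corollary} \label{cor:branch}
There is a $\varphi$-Ulrich bundle of rank $2$ in each of the following cases:
\begin{enumerate}
\item $G$ is doubly transitive and $R \geq 28gd(d-1)$;
\item every cover $C' \to Y$ of degree $>1$ through which $\varphi$ factors has at least $28gd(d-1)$ branch points.
\end{enumerate}
\end{corollary}

\noindent Intermediate covers cannot be ignored in (2), because the direct image on $C'$ of a $\varphi$-Ulrich bundle is Ulrich for $C' \to Y$.

\subsection{Lifting extensions.} \label{ssec:method}
Our strategy is to make the problem linear. For bundles $V_1, V_2$ on $C$, taking direct images gives a linear map
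\begin{equation} \label{eq:extmap}
 \Ext^1_C(V_2,V_1) \to \Ext^1_Y(\varphi_* V_2, \varphi_* V_1).
\end{equation}
If it is surjective, then every extension of $\varphi_* V_2$ by $\varphi_* V_1$ is a direct image. This includes very special extensions such as the trivial bundle, even when $V_1$ and $V_2$ are general.

The obstruction to surjectivity lives on the curve $C \times_Y C$, which can have many components. In Section~\ref{sec:corr} we bound their intersection numbers from below by splitting $\varphi_*\OO_C$ according to the representations of $G$. In Section~\ref{sec:vanishing} we use this bound to show that the obstruction vanishes after a general twist. Theorems~\ref{thm:ulrich} and~\ref{thm:semistable} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:examples}.

\subsection{}
We do not determine the optimal constant in Theorem~\ref{thm:ulrich}, nor do we decide whether rank $2$ can be lowered to rank $1$; see Problem~\ref{prob:sharp}. Below the threshold, the existence of a $\varphi$-Ulrich bundle is not determined by $g$, $d$ and $e(\varphi)$, as we show in~\ref{ssec:notnumerical}.

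\section{Auxiliary facts} \label{sec:aux}

\subsection{} \label{ssec:general}
We write $\mu$ for the slope of a vector bundle, $K$ for the canonical bundle of $Y$, and $\omega_\varphi$ for the relative canonical bundle of $\varphi$, which has degree $R$. By Riemann--Roch,
\begin{equation} \label{eq:slope}
 \mu(\varphi_* V) = \frac{\mu(V) - R/2}{d}.
\end{equation}

The stack of vector bundles of given rank and degree on a curve is smooth and irreducible; see e.g.~\cite[App.\,A]{Hoffmann}. A property holds for a ``general'' bundle if it holds on a non-empty open substack. A family of bundles over a smooth base, with surjective Kodaira--Spencer map at some point, defines a morphism to this stack that is smooth at that point. Hence a general bundle occurs in such a family. The same applies to pairs of bundles.

\subsection{}
We need an explicit version of the classical fact that a few subspaces suffice to rigidify a vector space.

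\begin{lemma} \label{lem:subspaces}
Let $1 \leq a \leq b \leq 2a$. A vector space of dimension $a+b$ contains seven subspaces of dimension $a$ such that every endomorphism preserving all of them is scalar. If $a = b$ then five subspaces suffice.
\end{lemma}

\begin{proof}
Write the space as $A \oplus A \oplus B$ with $\dim A = a$ and $\dim B = b - a \leq a$. Let $\alpha, \beta$ generate the algebra of endomorphisms of $A$, and let $\gamma : A \to B$ be surjective. Let $U_1, \ldots, U_7$ be the images of the maps sending $v \in A$ to
\[ (v,0,0), \ \ (0,v,0), \ \ (v,v,0), \ \ (v,\alpha v,0), \ \ (v,\beta v,0), \ \ (v,0,\gamma v), \ \ (0,v,\gamma v), \]
respectively. An endomorphism $\theta$ preserving $U_1,U_2,U_3$ acts on both copies of $A$ by one and the same map. If it also preserves $U_4$ and $U_5$, then this map commutes with $\alpha$ and $\beta$, so it is a scalar $c$. This settles the case $a = b$.

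In general, $\theta - c$ vanishes on $A \oplus A$, and each of $U_6, U_7$ spans the whole space together with $A \oplus A$. So if $\theta$ preserves these too, the image of $\theta - c$ lies in $U_6 \cap U_7 = 0$.
\end{proof}

\section{Correspondences and representations of the monodromy group} \label{sec:corr}

\subsection{The bundle of a representation.}
Let $\overline{\varphi} : \overline{C} \to Y$ be the Galois closure of $\varphi$. To a representation $\rho$ of $G$ we attach the bundle
\[ \EE_\rho = (\overline{\varphi}_* \OO_{\overline{C}} \otimes \rho)^G \]
of rank $\dim \rho$. This construction is additive, and it sends $\CC^d$ to $\varphi_* \OO_C$. For simply branched covers of $\PP^1$ these bundles were studied by Castryck, Vermeulen and Zhao~\cite{CVZ}, and the identity below is then their volume formula. In general it is a form of the Chevalley--Weil formula.

\begin{lemma} \label{lem:volume}
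We have $\deg \EE_\rho + \deg \EE_{\rho^*} = - \cond \rho$. Consequently $\bar e(\varphi) \geq e(\varphi)$.
\end{lemma}

\begin{proof}
Consider the natural pairing $\EE_\rho \otimes \EE_{\rho^*} \to \OO_Y$ near a point $y$. Let $m = |I_y|$, and choose formal coordinates $w$ on $\overline{C}$ and $z = w^m$ on $Y$. Take a basis of $\rho$ consisting of eigenvectors $v$ of $I_y$, with dual vectors $v^*$. Then $\EE_\rho$ and $\EE_{\rho^*}$ have local bases consisting of elements $w^j \otimes v$ and $w^{j'} \otimes v^*$ with $0 \leq j,j' < m$. Here $j + j' = 0$ if $v$ is invariant, and $j + j' = m$ otherwise. So the determinant of the pairing vanishes at $y$ to order $\dim \rho - \dim \rho^{I_y}$, which proves the identity.

If $\rho$ is a non-trivial irreducible constituent of $\CC^d$, then so is $\rho^*$. Thus $\EE_\rho^\vee$ and $\EE_{\rho^*}^\vee$ are both quotients of $T$, and $\cond \rho \geq 2 e(\varphi) \dim \rho$.
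\end{proof}

\subsection{Intersection numbers.} \label{ssec:Z}
Let $Z = C \times_Y C$. This is a reduced divisor on the surface $C \times C$ containing the diagonal $\Delta$, and it comes with a finite map $\pi : Z \to Y$ of degree $d^2$. Its components correspond to the orbits of $G$ on $\{1, \ldots, d\}^2$.

Consider a decomposition $Z = \Omega + \Omega'$ into effective divisors. Then $\Omega$ corresponds to a $G$-stable set of pairs $(i,j)$. The indicator matrix $A$ of this set commutes with $G$. Since $G$ is transitive, all rows and columns of $A$ have the same sum $k$, which we call the ``valency'' of $\Omega$. Both projections $\Omega \to C$ have degree $k$.

\begin{proposition} \label{prop:intersection}
If $\Omega$ has valency $k$, then $\Omega \cdot \Omega' \geq 2k(d-k) \, \bar e(\varphi)$.
\end{proposition}

\begin{proof}
Let $x,x' \in C$ lie above $y \in Y$, with ramification indices $a$ and $b$. These points correspond to two orbits of $I_y$, hence to an $a \times b$ block of $A$. Put $c = \gcd(a,b)$. At $(x,x')$ the curve $Z$ has the formal equation $u^a = v^b$. It consists of the $c$ branches
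\[ u^{a/c} = \zeta v^{b/c}, \qquad \zeta^c = 1. \]
Each branch accounts for $ab/c$ entries of the block, and two distinct branches meet with multiplicity $ab/c^2$. Suppose that $\Omega$ contains $\tau c$ of the branches, so that $\tau$ is the mean value of $A$ on the block. Then $(x,x')$ contributes
\[ \tau c \cdot (1-\tau)c \cdot ab/c^2 = ab\tau - ab\tau^2 \]
to $\Omega \cdot \Omega'$.

Let $P_y$ be the orthogonal projection of $\CC^d$ onto its $I_y$-invariants. The matrix $P_y A P_y$ is obtained from $A$ by averaging over each block, and it equals $AP_y$ because $A$ commutes with $I_y$. Writing $\lVert \cdot \rVert^2$ for the sum of the squares of the entries, we find
\[ \Omega \cdot \Omega' = \sum_{y} \left( \lVert A \rVert^2 - \lVert AP_y \rVert^2 \right) = \sum_y \Tr \left( A^t A \, (1 - P_y) \right). \]

The matrix $A^tA$ is positive semidefinite and commutes with $G$. So we can decompose $\CC^d = \mathbf{1} \oplus \bigoplus_i \rho_i$ into irreducible representations in such a way that $A^tA$ acts on $\rho_i$ by a scalar $\lambda_i \geq 0$. It acts on $\mathbf{1}$ by $k^2$, and its trace is $dk$. Therefore
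\[ \Omega \cdot \Omega' = \sum_i \lambda_i \cond \rho_i \geq 2 \bar e(\varphi) \sum_i \lambda_i \dim \rho_i = 2 \bar e(\varphi)(dk - k^2). \qedhere \]
\end{proof}

\subsection{Matrices with prescribed support.} \label{ssec:U}
Let $L_1, L_2$ be line bundles on $C$. By duality for $\varphi$ we have $(\varphi_* L_1)^\vee \cong \varphi_*(L_1^{-1} \otimes \omega_\varphi)$, so that
\[ \sHom(\varphi_* L_1, \varphi_* L_2) \cong \pi_* (\MM|_Z), \qquad \MM = \pr_1^* L_2 \otimes \pr_2^* (L_1^{-1} \otimes \omega_\varphi). \]
Near a point of $Y$ with distinct preimages $x_1, \ldots, x_d$, a section of this bundle is a $d \times d$ matrix. Its $(i,j)$-entry is its restriction to the branch of $Z$ through $(x_i,x_j)$, and maps $L_1$ near $x_j$ to $L_2$ near $x_i$.

The sections that vanish on $\Omega'$ form the sheaf
\[ \UU_\Omega = \UU_\Omega(L_1,L_2) = \pi_* \left( \MM(-\Omega')|_\Omega \right). \]
This is a subbundle of rank $dk$, because the quotient $\pi_*(\MM|_{\Omega'})$ is torsion-free.

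\begin{corollary} \label{cor:slopeU}
If $0 < \Omega \leq Z - \Delta$, then
\[ \mu(\UU_\Omega) \leq \frac{\deg L_2 - \deg L_1 - \bar e(\varphi)}{d}. \]
\end{corollary}

\begin{proof}
Since $Z$ is the pull-back of the diagonal of $Y \times Y$, we have $\Omega \cdot Z = dk(2-2g)$. Also $\Omega \cdot K_{C \times C} = 2k(R + d(2g-2))$. Hence
\[ \chi(\OO_\Omega) = -\tfrac12 \, \Omega \cdot (Z - \Omega' + K_{C \times C}) = \tfrac12 \, \Omega \cdot \Omega' - kR - dk(g-1). \]
The line bundle $\MM(-\Omega')$ has degree $k(\deg L_2 - \deg L_1 + R) - \Omega \cdot \Omega'$ on $\Omega$. Riemann--Roch on $\Omega$ and on $Y$ now gives
\[ \deg \UU_\Omega = k (\deg L_2 - \deg L_1) - \tfrac12 \, \Omega \cdot \Omega'. \]
We conclude by Proposition~\ref{prop:intersection}, using $1 \leq k \leq d-1$.
\end{proof}

\section{A generic vanishing theorem} \label{sec:vanishing}

\subsection{} \label{ssec:Q}
For vector bundles $V_1, V_2$ on $C$ we define $\QQ(V_2,V_1)$ by the exact sequence
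\begin{equation} \label{eq:Q}
 0 \to \varphi_* \sHom(V_2,V_1) \to \sHom(\varphi_* V_2, \varphi_* V_1) \to \QQ(V_2,V_1) \to 0.
\end{equation}
The subsheaf on the left consists of the $\varphi_*\OO_C$-linear maps. It is saturated, so $\QQ(V_2,V_1)$ is a vector bundle. It is additive in both arguments. If $H^1(Y,\QQ(V_2,V_1)) = 0$, then the map~\eqref{eq:extmap} is surjective.

For line bundles, the subsheaf consists generically of the diagonal matrices. Its annihilator under the trace pairing consists of the matrices with zero diagonal, so
\begin{equation} \label{eq:Qdual}
 \QQ(L_2,L_1)^\vee \cong \UU_{Z - \Delta}(L_1,L_2).
\end{equation}

\begin{theorem} \label{thm:vanishing}
Let $N_1, N_2$ be line bundles on $C$ with
\[ \deg N_2 - \deg N_1 < \bar e(\varphi) - (2g+1)d. \]
Then $H^1(Y, \QQ(L \otimes N_2, L \otimes N_1)) = 0$ for general $L \in \Pic^0(C)$.
\end{theorem}

\subsection{}
The idea is that a section which exists for every $L$ can be differentiated with respect to $L$. The derivatives have small poles, and there are too many of them for a bundle as negative as $\UU_\Omega$. We deform $L$ by exponential transition functions, as in Krichever's theory of Baker--Akhiezer functions~\cite{Krichever}. Landesman and Litt~\cite{LL} derive slope bounds from persistence under deformation in a similar spirit, for isomonodromic deformations.

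\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Write $\UU_\Omega(L) = \UU_\Omega(L \otimes N_1, L \otimes N_2)$. By the description in~\ref{ssec:U}, these bundles form a family over $\Pic^0(C)$. Suppose that the theorem fails. By~\eqref{eq:Qdual}, Serre duality and semicontinuity, the divisor $\Omega = Z - \Delta$ then satisfies
\[ H^0(Y, \UU_\Omega(L) \otimes K) \neq 0 \quad \text{for all } L \in \Pic^0(C). \]
Let $\Omega \leq Z - \Delta$ be minimal with this property, and let $k \geq 1$ be its valency. On a dense open subset $J^\circ \subseteq \Pic^0(C)$ the dimension of this space is constant, while the corresponding spaces for all smaller divisors vanish.

Fix $L \in J^\circ$ and a non-zero section $\theta$ of $\UU_\Omega(L) \otimes K$. By the choice of $J^\circ$, the section $\theta$ does not vanish identically on any component of $\Omega$. So there is a point $y \in Y$, with distinct preimages $x_1, \ldots, x_d$, such that $\theta$ is non-zero at every point of $\Omega$ above $y$. Choose a local parameter $z$ at $y$, and trivialize $L, N_1, N_2$ near the $x_i$ and $K$ near $y$. Let $v_{ij}$ be the matrix whose $(i,j)$-entry is $\theta_{ij}(y)$ and whose other entries are zero. The non-zero $v_{ij}$ form a basis of the fiber of $\UU_\Omega(L) \otimes K$ at $y$.

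Now consider the local Artin ring
\[ \Lambda = \CC[s_1, \ldots, s_d]/(s_1, \ldots, s_d)^4. \]
Let $\widetilde{L}$ be the line bundle on $C \times \Spec \Lambda$ that equals $L \otimes \Lambda$ away from $\varphi^{-1}(y)$ and equals $\exp(s_i/z) \cdot (L \otimes \Lambda)$ near $x_i$. The exponentials are polynomials in $1/z$, because the $s_i$ are nilpotent. This bundle defines a morphism $\Spec \Lambda \to J^\circ$.

The cohomology of our family has constant dimension on the reduced scheme $J^\circ$, so it commutes with arbitrary base change there. Hence $\theta$ lifts to a section $\widetilde{\theta}$ of $\UU_\Omega(\widetilde{L}) \otimes K$. Away from $y$ we can expand it in monomials as
\[ \widetilde{\theta} = \sum_{|\alpha| \leq 3} \theta_\alpha s^\alpha, \]
where each $\theta_\alpha$ is a section of $\UU_\Omega(L) \otimes K$ over $Y \setminus \{y\}$. Regularity at $y$ means that
\[ \widetilde{\theta}_{ij} = \exp \left( \frac{s_i - s_j}{z} \right) u_{ij} \]
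for certain $u_{ij} \in \Lambda[[z]]$ that reduce to $\theta_{ij}$ modulo $(s_1, \ldots, s_d)$.

It follows that $\theta_\alpha$ has a pole of order at most $|\alpha|$ at $y$. Moreover, the $(i,j)$-entry of $(z^{|\alpha|} \theta_\alpha)(y)$ is $\theta_{ij}(y)$ times the coefficient of $s^\alpha$ in $(s_i - s_j)^{|\alpha|}/|\alpha|!$. For $p \neq q$, the monomials $s_ps_q$ and $s_p^2s_q$ therefore give the vectors
\[ -(v_{pq} + v_{qp}) \qquad \text{and} \qquad \tfrac12 (v_{qp} - v_{pq}), \]
respectively. Since all $v_{pp}$ vanish, these vectors span the fiber at $y$.

Choose $dk$ of the $\theta_\alpha$ for which the vectors $(z^{|\alpha|} \theta_\alpha)(y)$ form a basis. Their exterior product is a non-zero rational section of $\det (\UU_\Omega(L) \otimes K)$. It is regular outside $y$ and has a pole of order at most $3dk$ at $y$. Thus
\[ \mu(\UU_\Omega(L)) + 2g - 2 \geq -3. \]
By Corollary~\ref{cor:slopeU} this gives $\deg N_2 - \deg N_1 \geq \bar e(\varphi) - (2g+1)d$, a contradiction.
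\end{proof}

\section{Semistable bundles are direct images} \label{sec:main}

\subsection{}
It remains to write a given semistable bundle $F$, up to a twist, as an extension of two general bundles whose slopes are not far apart. A ``Higgs field'' on $F$ is a map $F \to F \otimes K$. We call it scalar if it is of the form $\id \otimes \, \omega$ with $\omega \in H^0(Y,K)$.

\begin{lemma} \label{lem:subbundle}
Let $F$ be a semistable bundle on $Y$ of rank $a+b$, where $1 \leq a \leq b \leq 2a$. There is a subbundle $F_1 \subseteq F$ of rank $a$ such that
\begin{enumerate}
\item every Higgs field on $F$ that maps $F_1$ into $F_1 \otimes K$ is scalar,
\item $\mu(F/F_1) - \mu(F_1) \leq 32g - 16$.
\end{enumerate}
If $F$ is trivial and $a = b$, then the bound in (2) can be replaced by $12g-2$.
\end{lemma}

\begin{proof}
Let $H$ be the space of Higgs fields of trace zero, and let $D$ be a reduced divisor of degree $2g-1$. By semistability there is no non-zero map $F \to F \otimes K(-D)$. So no non-zero element of $H$ vanishes on $D$.

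Apply Lemma~\ref{lem:subspaces} to the fiber of $F$ at each point of $D$. This gives $t = 7(2g-1)$ points $(y_i,U_i)$ of the Grassmann bundle $\Gr(a,F)$ such that the only $\theta \in H$ with
\[ \theta(y_i) \, U_i \subseteq U_i \otimes K_{y_i} \qquad \text{for } i = 1, \ldots, t \]
is $\theta = 0$. This property is open on the irreducible variety $\Gr(a,F)^t$. So after moving the $t$ points we can assume that the $y_i$ are distinct.

Choose a line bundle $M$ with
\[ t + 2g - 2 < \mu(F) + \deg M \leq t + 2g - 1. \]
By semistability $H^1(Y, F \otimes M(-y_1 - \cdots - y_t)) = 0$, so sections of $F \otimes M$ take arbitrary values at the $y_i$. Hence there is a map $(M^{-1})^{\oplus a} \to F$ whose image at $y_i$ is $U_i$ for all $i$. It is injective, and we let $F_1$ be the saturation of its image. The fiber of $F_1$ at $y_i$ is $U_i$, which proves (1). Since $\mu(F_1) \geq -\deg M$, we have
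\[ \mu(F/F_1) - \mu(F_1) = \frac{a+b}{b} \left( \mu(F) - \mu(F_1) \right) \leq 2(\mu(F) + \deg M) \leq 32g - 16. \]

Now let $F$ be trivial and $a = b$. Then for $D$ we can take $g$ general points, since $H^0(Y,K(-D)) = 0$, and we can take $t = 5g$. For $M$ we take $\OO_Y(y_1 + \cdots + y_t)$ twisted by a line bundle of degree $g-1$ without sections. Then $\deg M = 6g-1$, and the same argument gives the bound $12g-2$.
\end{proof}

\begin{lemma} \label{lem:dominant}
Let $F_1 \subseteq F$ be a subbundle with property (1) of Lemma~\ref{lem:subbundle}, and put $F_2 = F/F_1$. Let $(E_1,E_2)$ be a general pair of bundles with the same ranks and degrees as $(F_1,F_2)$. Then there is an exact sequence
\[ 0 \to E_1 \to F \otimes M \to E_2 \to 0 \]
for some $M \in \Pic^0(Y)$.
\end{lemma}

\begin{proof}
Let $\pp \subseteq \sEnd \, F$ be the bundle of endomorphisms that preserve $F_1$, and let $\nn = \sHom(F_2,F_1) \subseteq \pp$. Then
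\[ \pp/\nn = \sEnd \, F_1 \oplus \sEnd \, F_2, \qquad (\sEnd \, F)/\pp = \sHom(F_1,F_2), \]
and the trace pairing identifies $\pp^\vee$ with $(\sEnd \, F)/\nn$.

By (1) we have $H^0(\nn \otimes K) = 0$, hence $H^1(\sHom(F_1,F_2)) = 0$. So the scheme $S$ of subbundles of $F$ is smooth at $F_1$. Consider the family of pairs $(F' \otimes M, (F/F') \otimes M)$ over $S \times \Pic^0(Y)$. By~\ref{ssec:general} it suffices to show that its Kodaira--Spencer map at $(F_1,\OO_Y)$,
\[ \kappa : H^0((\sEnd \, F)/\pp) \oplus H^1(\OO_Y) \to H^1(\pp/\nn), \]
is surjective. On the first summand, $\kappa$ is the connecting map to $H^1(\pp)$ followed by the projection. On the second summand it is induced by the inclusion of the scalars.

By Serre duality, a functional vanishing on the image of $\kappa$ is an element $\lambda$ of $H^0((\pp/\nn) \otimes K)$. Its pull-back to $H^1(\pp)$ vanishes on the kernel of $H^1(\pp) \to H^1(\sEnd \, F)$, so it comes from a functional on $H^1(\sEnd \, F)$. In other words, there is a Higgs field $\theta$ on $F$ whose image in $H^0(((\sEnd \, F)/\nn) \otimes K)$ is $\lambda$. Then $\theta$ is a section of $\pp \otimes K$, so $\theta = \id \otimes \, \omega$ by (1). Finally, $\lambda$ acts on $H^1(\OO_Y)$ as $\omega$ times the rank of $F$. This forces $\omega = 0$, hence $\lambda = 0$.
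\end{proof}

\subsection{}
We can now prove the two existence theorems together.

\begin{proof}[Proof of Theorems~\ref{thm:ulrich} and~\ref{thm:semistable}]
By Lemma~\ref{lem:volume} it suffices to show that $F$ is a direct image in the following two cases:
\begin{itemize}
\item[(a)] $F$ is trivial of rank $rd$ with $r = 2$, and $\bar e(\varphi) \geq 14gd$;
\item[(b)] $F$ is semistable of rank $rd$ with $r \geq 2$, and $\bar e(\varphi) \geq 34gd$.
\end{itemize}
Put $r_1 = \lfloor r/2 \rfloor$ and $r_2 = \lceil r/2 \rceil$. Let $F_1 \subseteq F$ be given by Lemma~\ref{lem:subbundle} for $a = r_1d$ and $b = r_2d$, and let $F_2 = F/F_1$.

We consider pairs $(V_1,V_2)$ of bundles on $C$, where $V_i$ has rank $r_i$ and degree $\deg F_i + r_iR/2$. Thus $\varphi_* V_i$ has the same rank and degree as $F_i$. We claim that the open condition
\begin{equation} \label{eq:threevanishings}
 H^1(\QQ(V_1,V_1)) = H^1(\QQ(V_2,V_2)) = H^1(\QQ(V_2,V_1)) = 0
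\end{equation}
holds for some such pair.

To see this, take $V_i = L \otimes (N_{i,1} \oplus \cdots \oplus N_{i,r_i})$. Here the $N_{i,j}$ are fixed line bundles of degree $\lfloor \mu(V_i) \rfloor$ or $\lceil \mu(V_i) \rceil$, and $L \in \Pic^0(C)$ is general. The degrees of two summands of the same $V_i$ differ by at most $1$. By~\eqref{eq:slope} we have $\mu(V_2) - \mu(V_1) = d(\mu(F_2) - \mu(F_1))$, so that
\[ \deg N_{2,j} - \deg N_{1,j'} \leq \begin{cases} (12g-2)d & \text{in case (a),} \\ (32g-16)d + 2 & \text{in case (b).} \end{cases} \]
On the other hand, $\bar e(\varphi) - (2g+1)d$ is at least $(12g-1)d$ in case (a), and at least $(32g-1)d$ in case (b). So Theorem~\ref{thm:vanishing} applies to each pair of summands that occurs in~\eqref{eq:threevanishings}, and the claim follows.

By~\eqref{eq:Q}, the first two vanishings imply that the maps
\[ H^1(C, \sEnd \, V_i) \to H^1(Y, \sEnd \, \varphi_* V_i) \]
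are surjective. Take a family of pairs satisfying~\eqref{eq:threevanishings}, over a smooth base and with surjective Kodaira--Spencer map. Then the family of their direct images also has a surjective Kodaira--Spencer map. By~\ref{ssec:general}, a general pair $(E_1,E_2)$ on $Y$ is therefore of the form $(\varphi_* V_1, \varphi_* V_2)$ with $(V_1,V_2)$ satisfying~\eqref{eq:threevanishings}.

Combining this with Lemma~\ref{lem:dominant}, we obtain such a pair together with an exact sequence
\[ 0 \to \varphi_* V_1 \to F \otimes M \to \varphi_* V_2 \to 0, \qquad M \in \Pic^0(Y). \]
By the third vanishing in~\eqref{eq:threevanishings}, the map~\eqref{eq:extmap} is surjective. So there is an extension $0 \to V_1 \to V \to V_2 \to 0$ on $C$ with $\varphi_* V \cong F \otimes M$. The projection formula gives $\varphi_*(V \otimes \varphi^* M^{-1}) \cong F$.
\end{proof}

\section{Examples} \label{sec:examples}

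\subsection{Curves on ruled surfaces.}
Let $m(Y)$ be the maximum of $h^0(Y,N)$ over all line bundles $N$ of degree $g-1$. The Brill--Noether existence theorem~\cite[Ch.\,V]{ACGH} gives $m(Y) \geq \lfloor \sqrt{g} \rfloor$. If $Y$ is elliptic or hyperelliptic, then $m(Y) = \lfloor (g+1)/2 \rfloor$, attained by a multiple of a pencil of degree $2$, plus a point if $g$ is even.

\begin{proposition} \label{prop:ruled}
Let $Y$ be a curve of genus $g \geq 1$, let $d \geq 2$, and let $a$ be an integer with $g+1 \leq a < d \cdot m(Y)$. There is a cover $\varphi : C \to Y$ of degree $d$ that has no $\varphi$-Ulrich bundle and whose Tschirnhausen bundle is a direct sum of line bundles of degree $a$.
\end{proposition}

\begin{proof}
Choose $N$ of degree $g-1$ with $h^0(N) = m(Y)$, and $\eta \in \Pic^0(Y)$ with $h^0(N \otimes \eta) = 0$. Let $p : S \to Y$ be the ruled surface with $p_* \OO_S(1) = \OO_Y \oplus \eta$. The two summands give sections $u$ of $\OO_S(1)$ and $v$ of $\OO_S(1) \otimes p^*\eta^{-1}$. Their zero loci $\sigma_1, \sigma_2$ are disjoint sections of $p$ of self-intersection $0$, and $\OO_S(\sigma_1 - \sigma_2) \cong p^*\eta$.

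Since $a \geq g+1$, a general line bundle of degree $a$ is globally generated. So we can choose $M$ of degree $a$ such that both $M$ and $M \otimes \eta^d$ are. Then $\OO_S(d) \otimes p^*M$ is generated by the sections in $u^d H^0(M)$ and $v^d H^0(M \otimes \eta^d)$, and its self-intersection is $2ad > 0$. By Bertini's theorems, a general member $C$ of its linear system is smooth and irreducible. It is a cover $\varphi : C \to Y$ of degree $d$, with
\[ T \cong \left( R^1p_* \OO_S(-C) \right)^\vee \cong \bigoplus_{i=1}^{d-1} M \otimes \eta^i. \]

The divisors $D_i = \sigma_i|_C$ are effective of degree $a$, and $\OO_C(D_1 - D_2) \cong \varphi^*\eta$. Suppose that $V$ is $\varphi$-Ulrich of rank $r$, and put $W = V \otimes \varphi^*N$. By the projection formula,
\[ h^0(W) = rd \cdot m(Y), \qquad h^0(W(-D_2)) \leq h^0(W \otimes \varphi^*\eta) = 0. \]
But vanishing on $D_2$ imposes at most $ra$ conditions on the sections of $W$. So $d \cdot m(Y) \leq a$, contrary to our assumption.
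\end{proof}

\noindent In particular, over every fixed curve of positive genus there are covers with arbitrarily positive Tschirnhausen bundle and without a $\varphi$-Ulrich bundle.

\subsection{}
For very small $d$ we supplement this with a cyclic example, which is an instance of the criterion of Biswas and Pine recalled in~\ref{ssec:earlier}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
First let $d \geq 4$. Take $Y$ elliptic or hyperelliptic, so that $m = m(Y) \geq g/2$. The integer $a = dm - 1$ satisfies $a \geq 2m + 1 \geq g+1$. So Proposition~\ref{prop:ruled} gives a cover without a $\varphi$-Ulrich bundle and with $e(\varphi) = a \geq gd/2 - 1$.

Now let $d \leq 3$. Take distinct points $p,q \in Y$ and put $M = K(p+q)$. The bundle $M^d(-p)$ has degree at least $2g$, so it is globally generated. Hence $M^d$ has a section $b$ with simple zeros that vanishes at $p$ but not at $q$. The associated cyclic cover has $T = M \oplus \cdots \oplus M^{d-1}$, so $e(\varphi) = 2g \geq gd/2$.

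A $\varphi$-Ulrich bundle would give a square matrix $\Phi$ with entries in $H^0(Y,M)$ such that $\Phi^d = b \cdot \id$. The residue of $\Phi$ at $p$ would be nilpotent, and its residue at $q$ would be invertible. This is impossible, since the two residues add up to zero.
\end{proof}

\subsection{} \label{ssec:notnumerical}
If we take $\eta$ trivial in the construction of Proposition~\ref{prop:ruled}, we obtain a curve $C \subseteq Y \times \PP^1$ with the same values of $g$, $d$ and $e(\varphi)$. This cover does have a $\varphi$-Ulrich line bundle. Indeed, pushing forward
\[ 0 \to \OO_S(-1) \otimes p^*M^{-1} \to \OO_S(d-1) \to \OO_C(d-1) \to 0 \]
shows that $\varphi_* \OO_C(d-1) \cong \OO_Y^{\oplus d}$. So no condition on these invariants can be both necessary and sufficient.

\section{Applications and concluding remarks} \label{sec:applications}

\subsection{Criteria in terms of the branching.}

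\begin{proof}[Proof of Corollary~\ref{cor:branch}]
In both cases we check that $\bar e(\varphi) \geq 14gd$. If $G$ is doubly transitive, then $\CC^d$ has a single non-trivial constituent. It has dimension $d-1$ and conductor $R$, so $\bar e(\varphi) = R/(2d-2)$. This proves (1).

For (2), let $\rho$ be a non-trivial irreducible constituent of $\CC^d$, with kernel $N \subseteq G$. Then $N$ fixes a non-constant vector, so it is not transitive. Its orbits define an intermediate cover $C' \to Y$ of degree $>1$. If $y$ is a branch point of this cover then $I_y \not\subseteq N$, so $y$ contributes at least $1$ to $\cond \rho$. Hence $\cond \rho \geq 28gd(d-1) \geq 28gd \dim \rho$.
\end{proof}

\noindent For example, fix $Y$ and a prime $d$. Then every cover $C \to Y$ of degree $d$ has a $\varphi$-Ulrich bundle of rank $2$ once the genus of $C$ is large enough. Under either hypothesis of Corollary~\ref{cor:branch}, the Clifford algebra of $\varphi$ in the sense of~\cite{KL} has a representation of dimension $2d$; in particular it is non-zero.

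\subsection{The threshold in Theorem~\ref{thm:semistable}.}
The examples behind Theorem~\ref{thm:sharp} are special covers of special curves. For Theorem~\ref{thm:semistable}, the order of magnitude is forced for each individual cover with doubly transitive monodromy.

\begin{corollary}
Assume that $g \geq 2$ and that $G$ is doubly transitive, and let $r \geq 2$. Consider the statement that every stable bundle of rank $rd$ on $Y$ is a direct image under $\varphi$. It is true if $R \geq 68gd(d-1)$, and false if $R < 2(g-1)d(d-1)$.
\end{corollary}

\begin{proof}
The first claim follows from $\bar e(\varphi) = R/(2d-2)$. For the second, note that $V$ is stable whenever $\varphi_* V$ is, by~\eqref{eq:slope}. If the statement holds, then comparing the dimensions of the two moduli spaces gives $r^2(g_C - 1) \geq r^2d^2(g-1)$, where $g_C$ is the genus of $C$. By Riemann--Hurwitz this reads $R \geq 2(g-1)d(d-1)$.
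\end{proof}

\subsection{Line bundles.}
A $\varphi$-Ulrich line bundle has $h^0 = d$ and $h^1 = gd$. The corresponding Brill--Noether number is
\[ g_C - gd^2 = (d-1)\left( \mu(T) - gd - 1 \right). \]
This suggests a precise form of Theorem~\ref{thm:ulrich}, which our method does not reach.

\begin{problem} \label{prob:sharp}
Does every cover with $e(\varphi) \geq gd+1$ carry a $\varphi$-Ulrich bundle? If so, can one take it to be a line bundle?
\end{problem}

\noindent For $d = 2$ the first question has a positive answer by~\ref{ssec:earlier}, and the cyclic example in the proof of Theorem~\ref{thm:sharp} shows that the bound cannot be lowered in that case.

\end{document}
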